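\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=2.5cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\bu}{\mathbf u}
\newcommand{\bP}{\mathbf P}
\newcommand{\cO}{\mathcal O}

\title{Closed $p$-elastic rods of every knot type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$p$-elastica, Kirchhoff rod, closed curve, knot type, braid}
\subjclass[2020]{49Q10, 53A04, 74K10, 57K10}

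\begin{document}

\begin{abstract}
We determine which knots are formed by a closed, nearly round elastic rod in equilibrium without self-contact. If the two bending stiffnesses agree, only torus knots occur. If they differ, however slightly, and the torsional stiffness does not lie between them, then every knot type occurs infinitely often. This holds for all exponents $p\in(1,\infty)$, including the classical Kirchhoff rod $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a closed elastic wire is which knots it can form in equilibrium without touching itself. For Euler's bending energy, Langer and Singer \cite{LS84} found that the knotted equilibria are the $(n,m)$-torus knots with $m>2n$. Ivey and Singer \cite{IS} showed that a round wire which also resists twisting realizes all torus knots. Recently Gruen \cite{Gruen} constructed the knots of Langer--Singer for the $p$-bending energy $\mathcal B_p[\gamma]=\int_\gamma|\kappa|^p\,ds$ and every $p\in(1,\infty)$. All these models assume that the wire bends equally easily in every direction. We show that the restriction to torus knots disappears entirely when this symmetry is broken.

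A \textit{closed rod} of length $L$ consists of a frame $R\in W^{1,p}(\R/L\Z;SO(3))$ and a closed \textit{centerline} $\gamma$ with $\gamma'=Re_3$. Its strain $\omega$ is defined by $R'=R\hat\omega$, where $\hat\omega v=\omega\times v$. Given bending stiffnesses $B_1,B_2>0$ and a torsional stiffness $C>0$, its energy is
\begin{equation*}
\mathcal E_p[\gamma,R]:=\int_0^L\big(B_1\omega_1^2+B_2\omega_2^2+C\omega_3^2\big)^{p/2}ds .
\end{equation*}
For $p=2$ this is Kirchhoff's energy of a uniform, naturally straight rod. For $(B_1,B_2,C)=(1,1,0)$ it reduces to $\mathcal B_p$.

\begin{definition}
A \textit{closed $p$-elastic rod} is a critical point of $\mathcal E_p$ among closed rods of the same length. It is \textit{embedded} if its centerline is, and its knot type is then that of the centerline.
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $p\in(1,\infty)$ and suppose that
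\begin{equation}\label{eq:hyp}
B_1\neq B_2,\qquad C\notin[\min(B_1,B_2),\max(B_1,B_2)].
\end{equation}
Then every tame knot type is realized by infinitely many pairwise non-similar closed $p$-elastic rods, each of which is analytic and embedded.
\end{theorem}

The first condition in \eqref{eq:hyp} is necessary.

\begin{proposition}\label{prop:iso}
Let $p\in(1,\infty)$ and $B_1=B_2$. Then every embedded closed $p$-elastic rod is unknotted or a torus knot.
\end{proposition}

For $p=2$ this is classical, see \cite{LS96,IS}. We prove it in the appendix by an argument from \cite{Gruen}.

Condition \eqref{eq:hyp} holds arbitrarily close to $(1,1,0)$, and hence for energies arbitrarily close to $\mathcal B_p$. It also holds for ordinary wires that are not perfectly round. An elliptical wire with Poisson ratio $\sigma>0$ has $C=\frac{2}{1+\sigma}\frac{B_1B_2}{B_1+B_2}$, so it satisfies \eqref{eq:hyp} whenever $1<B_2/B_1<\frac{1+\sigma}{1-\sigma}$. The stiffnesses in Theorem~\ref{thm:main} are fixed before the knot is chosen.

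Rods with $B_1\ne B_2$ are known to have spatially chaotic equilibria, by work of Mielke and Holmes \cite{MH}; see also \cite{HCT}. Chaos of the reduced equations does not by itself make a rod close up, nor does it control self-intersections. To our knowledge, no closed embedded equilibrium other than a torus knot had been shown to exist, even for $p=2$. Needham \cite{Needham} found some non-torus knots for a different energy, which allows stretching, and asked which knots occur in that model. Contact-free open trefoils with clamped ends are studied in \cite{MGN}. Minimizing the bending energy within a knot class leads instead to curves with self-contact \cite{GRM,Miura,RM}. Ghrist \cite{Ghrist} found flows whose periodic orbits exhaust all knot types. Those knots lie in phase space, and our method is different.

\subsection{Idea of the proof}
By Kirchhoff's analogy, the equilibrium equations for $p=2$ are those of a heavy top, with the internal force in the role of gravity. We take a force of small size $\eps$. As in \cite{LS84,Gruen}, we use cylindrical coordinates about the axis of an associated Killing field.

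A planar orbitlike $p$-elastica \cite{MY} is then a long \textit{coil} of nearly circular loops in a half-plane bounded by the axis. Under \eqref{eq:hyp} it gives a hyperbolic periodic orbit. The rod can leave a coil by a \textit{flip}, in which the cross section turns over, and settle on a new coil in a slightly rotated half-plane (Section~\ref{sec:flips}). Coils of prescribed lengths can be strung together (Section~\ref{sec:chains}). The dynamical ideas here are classical, namely the splitting of the separatrices of the Euler top \cite{Kozlov,Ziglin} and Shilnikov's boundary value problem \cite{Shilnikov}. We give proofs because we need estimates for the centerline that are uniform in $\eps$.

The resulting curves are braids around the axis. The main difficulty is that all coils lie at the same distance from the axis. A strand that overtakes another will therefore usually loop around it about $1/\eps$ times. To obtain a single crossing, we put the two coils in the same half-plane, shift them by a fraction of a loop, and make one of them short. The short coil pierces the half-plane at its midpoint. By reversibility, this point has extremal distance from the axis, so it lies in a notch between two loops of the long coil. The parity of the number of loops decides whether this is an inner or an outer notch, and thus fixes the sign of the crossing (Section~\ref{sec:knot}). The very precise alignment required is supplied by the closedness conditions themselves (Section~\ref{sec:closed}).

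\section{Preliminaries}

Turning the frame by a right angle about the tangent interchanges $B_1$ and $B_2$. We may thus assume that $B_1$ lies strictly between $B_2$ and $C$. Put
\begin{equation*}
q=\tfrac p{p-1},\qquad A=\diag(1,a_2,a_3)=\diag\big(1,\tfrac{B_1}{B_2},\tfrac{B_1}C\big),\qquad \lambda=\sqrt{(1-a_2)(a_3-1)}>0 .
\end{equation*}
Up to a constant factor, the energy density is $\frac1p\langle A^{-1}\omega,\omega\rangle^{p/2}$. Its gradient $M$ determines $\omega$ through
\begin{equation}\label{eq:omega}
\omega=\langle AM,M\rangle^{q/2-1}AM .
\end{equation}

\begin{lemma}\label{lem:EL}
A closed rod is $p$-elastic if and only if $(RM)'=F\times\gamma'$ for a constant $F\in\R^3$.
\end{lemma}

\begin{proof}
A variation $\delta R=\hat vR$ with $v$ periodic gives $\delta\omega=R^Tv'$ and changes $\int\gamma'$ by $\int v\times\gamma'$. The latter expression takes all values in $\R^3$, since $\gamma$ is not straight. By the multiplier rule, criticality means that $\int\langle RM,v'\rangle+\langle F\times\gamma',v\rangle=0$ for some $F$ and all $v$.
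\end{proof}

Accordingly, we fix a unit vector $f$ and look for closed solutions of
\begin{equation}\label{eq:rod}
\gamma'=Re_3,\qquad R'=R\hat\omega,\qquad RM=\ell f+\eps f\times\gamma ,
\end{equation}
with parameters $\eps>0$ and $\ell\in\R$. By \eqref{eq:omega}, this is an analytic ODE for $(\gamma,R)$ wherever $M\neq0$. With $\Gamma=R^Tf$ it yields the \textit{reduced system}
\begin{equation}\label{eq:red}
M'=M\times\omega+\eps\,\Gamma\times e_3,\qquad \Gamma'=\Gamma\times\omega .
\end{equation}
We consider it for all $(\eps,\ell)$ near $(0,0)$, on the invariant set
\begin{equation}\label{eq:level}
|\Gamma|=1,\qquad \langle M,\Gamma\rangle=\ell,\qquad \tfrac1q\langle AM,M\rangle^{q/2}+\eps\Gamma_3=\tfrac1q .
\end{equation}
Let $\nu=|M-\ell\Gamma|$, and let $Q\in SO(3)$ have the rows $\Gamma$, $M\times\Gamma/\nu$ and $(M-\ell\Gamma)/\nu$. Then $M=Q^T(\ell e_1+\nu e_3)$, and the last equation in \eqref{eq:level} determines $\nu>0$ as a smooth function of $(Q,\eps,\ell)$. So \eqref{eq:red} is a smooth family of flows on $SO(3)$. We write
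\begin{equation*}
t=Qe_3,\qquad \tau=t_1+it_2,\qquad \phi=\arg\tau,\qquad \rho=\sqrt{1-\ell^2}.
\end{equation*}

\subsection{Cylindrical coordinates}
For $\eps>0$, every solution of \eqref{eq:red}, \eqref{eq:level} comes from a solution of \eqref{eq:rod}, by the choice of initial values. Let $(r,\theta)$ be polar coordinates in $f^\perp$. Then $RM=\ell f+\eps re_\theta$, so $\nu=\eps r$ and $R=(f,e_r,e_\theta)Q$. We describe the centerline by
\begin{equation*}
\bx=(x,y,z):=\big(\langle\gamma,f\rangle,\ r-\rho/\eps,\ \theta/\eps\big).
\end{equation*}
These are coordinates on the universal cover of the complement of the axis, with deck translation $\Pi=(0,0,2\pi/\eps)$. We have
\begin{equation}\label{eq:x}
\bx'=(t_1,t_2,t_3/\nu),\qquad \nu=\rho+\eps y .
\end{equation}
We are free to translate $x$ and $z$. For $\eps\le0$ we define $\bx$, up to translation, by the first equation. Then $\nu-\eps y$ is constant along solutions for every $\eps$. If $\eps>0$, $Q$ has period $L$ and $\bx(L)-\bx(0)\in\Z\Pi$, then $(\gamma,R)$ is an analytic closed $p$-elastic rod.

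\subsection{Symmetries}
We use three symmetries of \eqref{eq:red}.
\begin{itemize}
\item Applying $\diag(-1,-1,1)$ to $M$ and $\Gamma$ preserves the flow, $t$ and $\nu$. \textit{From now on we work in the quotient of $SO(3)$ by this involution.}
\item The map $\mathcal R$ which applies $\diag(1,-1,1)$ to $M$ and $\Gamma$ reverses the flow. It sends $\phi$ to $-\phi$ and $\bx(s)$ to $(-x,y,-z)(-s)$.
\item Changing the signs of $M_2,M_3,\Gamma_1$ and $\ell$ preserves the equations and $x'=\Gamma_3$.
\end{itemize}

\section{Coils and flips}\label{sec:flips}

\subsection{The force-free rod}
Let $\eps=\ell=0$, so that $\omega=AM$ and $Q'=Q\hat\omega$. Define $b_2$ and $b_3>0$ by $b_2^2+b_3^2=1$ and $\lambda b_2=(1-a_3)b_3$. The set $\cO=\{M=\pm e_1\}$ is a closed orbit, on which $t=(\cos\phi,\sin\phi,0)$ and $\phi'=1$. Near $\cO$ we use the representative with $M_1>0$, and the coordinates $\phi$ and
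\begin{equation}\label{eq:xi0}
\xi=\tfrac12\big(M_3/b_3-M_2/b_2\big),\qquad \eta=\tfrac12\big(M_3/b_3+M_2/b_2\big).
\end{equation}
From \eqref{eq:red} and \eqref{eq:level} we find
\begin{equation}\label{eq:free}
\xi'=-\lambda M_1\xi,\qquad\eta'=\lambda M_1\eta,\qquad z'=\frac{b_3(\xi+\eta)}{\nu^2},\qquad \nu^2-1=4(1-a_3)b_3^2\,\xi\eta .
\end{equation}
In particular, $\cO$ is hyperbolic.

\begin{lemma}\label{lem:free}
Let $\eps=\ell=0$. For each $\psi\in\R/2\pi\Z$ there is an orbit homoclinic to $\cO$ with
\begin{equation*}
M=(-\tanh\lambda s,\ b_2\sech\lambda s,\ b_3\sech\lambda s),\qquad \tau=-(b_2+ib_3\tanh\lambda s)\,e^{i(s+\psi)} .
\end{equation*}
The reversal $\mathcal R$ replaces $\psi$ by $-\psi$. As $s\to\pm\infty$, the curve $\bx$ approaches unit circles in planes $z=\mathrm{const}$. The second circle is the first one translated by
\begin{equation*}
(S\cos\psi,\ S\sin\psi,\ H),\qquad H:=\frac{\pi b_3}\lambda,\qquad S:=\frac H{\sinh(\pi/2\lambda)} .
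\end{equation*}
\end{lemma}

\begin{proof}
Substitution shows that $M$ solves $M'=M\times AM$ with $|M|=\langle AM,M\rangle=1$. Hence $QM=e_3$. The vector $w=Qe_1$ has $w_3=-\tanh\lambda s$ and $(w\times w')_3=a_2M_2^2+a_3M_3^2=\sech^2\lambda s$. Therefore $w_1+iw_2=e^{i(s+\psi-\pi/2)}\sech\lambda s$ with an arbitrary constant $\psi$.

Let $b=(0,b_2,b_3)$. The equation $QM=e_3$ shows that the first two components of $Qb$ and of $Q(e_1\times b)$ are $e^{i(s+\psi-\pi/2)}$ times $\tanh\lambda s$ and $-i$, respectively. Since $e_3=b_3b+b_2\,e_1\times b$, this gives the formula for $\tau$. The claim about $\mathcal R$ follows from the formulas. Finally,
\begin{equation}\label{eq:center}
(x+iy+i\tau)'=\lambda b_3\sech^2(\lambda s)\,e^{i(s+\psi)},\qquad z'=b_3\sech\lambda s ,
\end{equation}
and the integrals of these functions over $\R$ are $Se^{i\psi}$ and $H$.
\end{proof}

\subsection{The periodic orbit}
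For small $(\eps,\ell)$, the hyperbolic orbit has a unique continuation, still called $\cO$. It is invariant under $\mathcal R$. The orbit and its local invariant manifolds depend smoothly on the parameters. Let $\bar\bx(\phi)=(\bar x,\bar y,\bar z)(\phi)$, $\phi\in\R$, be its centerline, normalized by $\bar x(0)=\bar z(0)=0$. For $\eps=0$ we have $M=e_1$ and $\nu=\rho$ on $\cO$, so $\bar y=(\nu-\rho)/\eps$ is smooth at $\eps=0$ as well. Define
\begin{equation*}
V=(X,0,Z):=\bar\bx(\phi+2\pi)-\bar\bx(\phi),\qquad \mu:=\frac{2(p-1)a_3}{1-a_3}.
\end{equation*}

\begin{lemma}\label{lem:orbit}
The functions $X/\eps$ and $g:=Z/X$ are smooth near $(\eps,\ell)=(0,0)$, and
\begin{equation*}
\frac X\eps=\frac\pi{p-1}+O(|\eps|+\ell^2),\qquad g=\ell\big(\mu-1+O(|\eps|+|\ell|)\big).
\end{equation*}
If $\ell=O(\eps^2)$ and $\eps\to0$, then on $\cO$
\begin{equation}\label{eq:rise}
(z+\ell x)'=\eps\ell\Big(\frac1{1-a_3}-2\cos^2\phi+o(1)\Big).
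\end{equation}
\end{lemma}

\begin{proof}
For $\ell=0$ the circle $\{M_2=M_3=\Gamma_1=0\}$ is invariant, so it equals $\cO$. On it,
\begin{equation*}
z'=0,\qquad x'=\cos\phi,\qquad \nu^q=M_1^q=1-q\eps\cos\phi,\qquad \phi'=(1-q\eps\cos\phi)^{1/p}.
\end{equation*}
This is the planar orbitlike $p$-elastica. We obtain $\bar y=-\cos\phi+O(\eps)$, $X=\pi\eps/(p-1)+O(\eps^2)$ and $Z=0$. For general $\ell$, the vector $V$ vanishes when $\eps=0$, and $X$ is even in $\ell$ by the third symmetry. This proves the claim for $X$ and shows that $Z/(\eps\ell)$ is smooth.

On $\cO$, the components $M_2,M_3$ vanish when $\eps\ell=0$. Thus $M_i=\eps\ell m_i$ for $i=2,3$, with smooth $m_i$, and $\Gamma_1=\ell(1+O(\eps))$. We divide \eqref{eq:red} by $\eps\ell$ and let $(\eps,\ell)\to0$ to get
\begin{equation*}
m_2'=(1-a_3)m_3-1,\qquad m_3'=(a_2-1)m_2 .
\end{equation*}
The only periodic solution has $m_3=1/(1-a_3)$. Now \eqref{eq:rise} follows from
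\begin{equation*}
(z+\ell x)'=\nu^{-2}\big(M_3+\ell t_1(\nu^2-1)\big),\qquad \nu^2-1=-2\eps\cos\phi+o(\eps).
\end{equation*}
Integration gives $Z+\ell X=\eps\ell\big(\frac{2\pi a_3}{1-a_3}+o(1)\big)$, which determines the value of $g/\ell$ at $(0,0)$.
\end{proof}

Next we describe the position of nearby solutions relative to $\bar\bx$.

\begin{lemma}\label{lem:chart}
There are coordinates $(\phi,\xi,\eta)$, $|\xi|,|\eta|\le\delta_0$, near $\cO$ which depend smoothly on $(\eps,\ell)$ and reduce to \eqref{eq:xi0} at $(0,0)$, such that $\mathcal R(\phi,\xi,\eta)=(-\phi,\eta,\xi)$ and
\begin{equation}\label{eq:local}
\frac{d\xi}{d\phi}=-\lambda_1\xi,\qquad\frac{d\eta}{d\phi}=\lambda_2\eta,\qquad\lambda_i=\lambda+O(d+|\eps|+|\ell|),\qquad d:=|\xi|+|\eta|,
\end{equation}
with smooth $\lambda_i$. Moreover, there is a map $\bP(\phi,\xi,\eta)\in\R^3$, smooth in its arguments and the parameters, with the following properties.
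\begin{enumerate}
\item[(i)] We have $\bP(\phi,0,0)=\bar\bx(\phi)$, $\bP(\phi+2\pi,\xi,\eta)=\bP(\phi,\xi,\eta)+V$ and $\bP\circ\mathcal R=(-P_x,P_y,-P_z)$.
\item[(ii)] Along solutions, the \emph{offset} $\bu:=\bx-\bP(\phi,\xi,\eta)$ satisfies $d\bu/d\phi=O(\xi\eta)$.
\item[(iii)] We have $\nu-\rho-\eps P_y=\xi\eta\,\Theta$, where $\Theta$ is smooth and nowhere zero. In particular, $\eps u_y=\xi\eta\,\Theta$ for $\eps>0$.
\item[(iv)] The first two components of $\bP-\bar\bx$ are $O(d^2+(|\eps|+|\ell|)d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Continue $\eta$ smoothly to a defining function of the local stable manifold, and put $\xi=\eta\circ\mathcal R$. Then \eqref{eq:local} follows from the invariance of $\{\xi=0\}$ and $\{\eta=0\}$ and from \eqref{eq:free}.

Let $\bP^s(\phi,\xi)$ be the position $\bx$ at the point $(\phi,\xi,0)$, where $\bx$ is normalized so that $\bx-\bar\bx\to0$ along the forward orbit. It is given by an integral which converges exponentially together with all its derivatives, so it is smooth. Define $\bP^u(\phi,\eta)$ in the same way from the backward orbit, and set $\bP=\bP^s+\bP^u-\bar\bx$. Then (i) is clear.

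The smooth functions $d\bu/d\phi$ and $\nu-\rho-\eps P_y$ vanish on $\{\xi\eta=0\}$, the second because $\nu-\eps y$ is conserved. Both are therefore divisible by $\xi\eta$, and $\Theta\neq0$ by \eqref{eq:free}. At $(\eps,\ell)=(0,0)$, (iv) follows from \eqref{eq:center} and $|\tau|=1+O(d^2)$. The general case follows by smoothness.
\end{proof}

We fix $\delta_0$ so small that $|P_z-\bar z|\le H/8$, that the function $z'$ in \eqref{eq:free} has positive partial derivatives in $\xi$ and $\eta$, and that the next lemma holds. A \textit{coil with $n$ turns} is a solution of \eqref{eq:local} on $0\le\phi\le2\pi n$ with $\xi,\eta>0$.

\begin{lemma}\label{lem:coil}
Let $\alpha,\beta$ range over a compact subinterval of $(0,\delta_0)$. For every $n\geq1$ there is a unique coil with $n$ turns such that $\xi(0)=\alpha$ and $\eta(2\pi n)=\beta$. It depends continuously on $(\alpha,\beta,\eps,\ell)$. The functions $\log\xi$ and $\log\eta$ are Lipschitz in $(\alpha,\beta)$ with constant $O(n)$. For $\ell=O(\eps)$ we have, uniformly in $n$,
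\begin{equation*}
\log\xi=-(\lambda+O(\eps))\phi+O(1),\qquad\log\eta=-(\lambda+O(\eps))(2\pi n-\phi)+O(1).
\end{equation*}
\end{lemma}

\begin{proof}
We have to solve
\begin{equation*}
\xi(\phi)=\alpha\exp\Big(-\int_0^\phi\lambda_1\Big),\qquad\eta(\phi)=\beta\exp\Big(-\int_\phi^{2\pi n}\lambda_2\Big).
\end{equation*}
We may assume $\lambda_i\ge\lambda/2$. The right-hand side then maps the continuous functions with values in $[0,\delta_0]^2$ to themselves. Its Lipschitz constant in the supremum norm is $O(\delta_0\sup_{\phi\ge0}\phi e^{-\lambda\phi/2})<1/2$. So there is a unique fixed point, which is Lipschitz in $(\alpha,\beta)$ uniformly in $n$. Since $\int(\xi+\eta)\,d\phi=O(1)$, the remaining claims follow by taking logarithms.
\end{proof}

\subsection{The two flips}
Label the orbits $\psi=0$ and $\psi=\pi$ of Lemma~\ref{lem:free} by $\iota=+$ and $\iota=-$. On its way out, each meets the section $\{\phi\in2\pi\Z\}$ at a point $(\xi,\eta)=(0,\delta_\iota^0)$ with $0<\delta_\iota^0<\delta_0$. By reversibility, it comes back through $(\delta^0_\iota,0)$.

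For small $(\eps,\ell)$, let $G_\iota=(G_\iota^1,G_\iota^2)$ be the passage map between neighborhoods of these two points in the section. We call the corresponding orbit segments \textit{flips of type $\iota$}. Let $\mathbf D_\iota(\xi,\eta)$ be the change of the offset during the flip, where we take $\phi=0$ at both ends. Both maps are smooth in all variables, including $(\eps,\ell)$.

\begin{lemma}\label{lem:flip}
We have $G^2_\iota(0,\beta)=\eps\,m_\iota(\beta)$, where $m_\iota$ is smooth in $(\beta,\eps,\ell)$ and has a simple zero $\delta_\iota=\delta_\iota(\eps,\ell)$ near $\delta_\iota^0$. Moreover, $G_\iota(0,\delta_\iota)=(\delta_\iota,0)$. The vectors $D_\iota:=\mathbf D_\iota(0,\delta_\iota)$ have zero $y$-component, and
\begin{equation}\label{eq:D}
D_\pm\big|_{\eps=0}=(\pm S+\ell H,\ 0,\ H\mp\ell S)+O(\ell^2),\qquad \partial_\beta(\mathbf D_\iota)_z(0,\beta)=O(|\eps|+|\ell|).
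\end{equation}
\end{lemma}

\begin{proof}
Since $\nu-\eps y$ is conserved, Lemma~\ref{lem:chart}(iii) gives $G^1_\iota G^2_\iota\,\Theta=\eps(\mathbf D_\iota)_y$ for the flip starting at $(0,\beta)$. Here $\Theta$ is evaluated at the endpoint. So $m_\iota=(\mathbf D_\iota)_y/(G_\iota^1\Theta)$. For $\eps=\ell=0$ we have $\mathbf D_\iota(0,\beta)=(S\cos\psi,S\sin\psi,H)$, where $\beta\mapsto\psi$ is a local diffeomorphism. This gives the simple zero and the second estimate in \eqref{eq:D}.

If $G_\iota(0,\delta_\iota)=(\delta',0)$, then $G_\iota(0,\delta')=(\delta_\iota,0)$ by reversibility. Hence $\delta'=\delta_\iota$ for $\eps\neq0$, and by continuity also for $\eps=0$.

For $\eps=0$, the homoclinic orbits arise from those of Lemma~\ref{lem:free} by $Q\mapsto UQ$, where $U$ is the rotation about $e_2$ with $Ue_3=\ell e_1+\rho e_3$. By \eqref{eq:x}, we then have $D_\pm=(\pm\rho S+\ell H,0,H\mp\ell S/\rho)$.
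\end{proof}

\section{Chains of coils}\label{sec:chains}

From now on $\eps\to0^+$. Fix $K_1>1$. We consider numbers $\ell$ and $N$ with
\begin{equation}\label{eq:adm}
K_1^{-1}\eps^2\le\frac\ell{1-a_3}\le K_1\eps^2,\qquad N\le K_1/\eps,
\end{equation}
and $N$-periodic sequences of signs $\iota_j$ and of integers $n_j$. We require that each index $j$ is either
\begin{equation*}
\textit{long:}\quad K_1^{-1}\le\eps n_j\le K_1,\qquad\text{or}\qquad\textit{short:}\quad \Big|n_j-\frac{7}{4\pi\lambda}\log\frac1\eps\Big|\le K_1,
\end{equation*}
with at most $K_1$ short indices in a period. The positive constants $c,K$ and those in $O(\cdot)$ may depend on $K_1$. Put $\zeta=\eps^{7/4}$ and $E=\zeta^2\log(1/\eps)$. The exponent $7/4$ is chosen so that
\begin{equation}\label{eq:scales}
\ell=o(\zeta),\qquad E+\eps^3=o(\eps\zeta),\qquad E/\eps+\eps\zeta=o(\eps^2).
\end{equation}
We write $\bu\simeq\bu'$ if the first two components of $\bu-\bu'$ are $O(E/\eps)$ and the third is $O(E)$.

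\begin{proposition}\label{prop:chain}
For small $\eps$ there is a periodic orbit in which, for each $j$, a coil with $n_j$ turns is followed by a flip of type $\iota_j$. For fixed sequences it depends continuously on $(\eps,\ell)$. It has the following properties.
\begin{enumerate}
\item[(i)] Let $\bu_0$ have zero $y$-component and put $\bu_{j+1}=\bu_j+n_jV+D_{\iota_j}$. After a translation of $x$ and $z$, we have $\bx\simeq\bu_j+\bP(\phi,\xi,\eta)$ on coil $j$, for all $|j|\le2N$.
\item[(ii)] On a short coil, $d\ge c\zeta$ everywhere and $d=O(\zeta)$ for $|\phi-\pi n_j|\le\pi$. If also $\iota_{j-1}=\iota_j$, then $\xi-\eta=O(E)$ at the midpoint $\phi=\pi n_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take coil $j$ from Lemma~\ref{lem:coil}, with unknowns $\alpha_j$ and $\beta_j$ in small fixed neighborhoods of $\delta^0_{\iota_{j-1}}$ and $\delta^0_{\iota_j}$. Write $\xi_j^+=\xi(2\pi n_j)$ and $\eta_j^-=\eta(0)$. Put $\kappa_j=\zeta^2$ for short $j$ and $\kappa_j=e^{-c/\eps}$ for long $j$. Then $\xi_j^+$, $\eta_j^-$ and $\xi\eta$ are $O(\kappa_j)$, and the first two have Lipschitz constant $O(n_j\kappa_j)$ in $(\alpha_j,\beta_j)$. The sum of $n_j\kappa_j$ over a period is $O(E)$.

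We omit the index $\iota_j$. The matching condition $G(\xi_j^+,\beta_j)=(\alpha_{j+1},\eta_{j+1}^-)$ reads
\begin{equation*}
\beta_j=m^{-1}\Big(\frac{\eta^-_{j+1}-G^2(\xi_j^+,\beta_j)+G^2(0,\beta_j)}\eps\Big),\qquad\alpha_{j+1}=G^1(\xi_j^+,\beta_j).
\end{equation*}
Insert the first equation into the last argument of the second. We obtain a fixed point problem with Lipschitz constant $O(E/\eps)$ in the maximum norm, uniformly in $N$. Its solution is continuous in $(\eps,\ell)$ and satisfies
\begin{equation}\label{eq:match}
|\beta_j-\delta_{\iota_j}|+|\alpha_{j+1}-\delta_{\iota_j}|\le K(\kappa_j+\kappa_{j+1})/\eps .
\end{equation}

By Lemma~\ref{lem:chart}, the offset varies by $O(n_j\kappa_j)$ on coil $j$, and its $y$-component is $O(\kappa_j/\eps)$. Resetting $\phi$ to $0$ and passing through the flip adds $n_jV+\mathbf D(\xi_j^+,\beta_j)$ to the offset. By \eqref{eq:match}, the second term is $D_{\iota_j}+O((\kappa_j+\kappa_{j+1})/\eps)$. By \eqref{eq:D}, the error in its $z$-component is only $O(\kappa_j+\kappa_{j+1})$. Summing over $j$ gives (i).

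The bounds for $d$ in (ii) come from Lemma~\ref{lem:coil}. By uniqueness, a coil with $\alpha=\beta$ is invariant under $(\phi,\xi,\eta)\mapsto(2\pi n_j-\phi,\eta,\xi)$, so it has $\xi=\eta$ at its midpoint. If $\iota_{j-1}=\iota_j$, then $\alpha_j-\beta_j=O(\zeta^2/\eps)$ by \eqref{eq:match}. At the midpoint we thus have $\log\xi-\log\eta=O(E/\eps)$, and so $\xi-\eta=O(\zeta E/\eps)=O(E)$.
\end{proof}

Since $\ell\ne0$, the function $z$ need not be monotone along this orbit. We therefore use the modified heights
\begin{equation*}
h_\vartheta:=z+\ell x+\vartheta\,\eps\ell\,t_1t_2\quad(0\le\vartheta\le1),\qquad v:=z-gx .
\end{equation*}
The linear function $v$ vanishes on $V$, and $\bu\simeq\bu'$ implies $v(\bu)-v(\bu')=O(E)$. On flips we set $d:=1$.

\begin{lemma}\label{lem:height}
Along the orbit of Proposition~\ref{prop:chain},
\begin{equation*}
h_1'\ge c(\eps^3+d),\qquad v'\ge cd-K|\ell| .
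\end{equation*}
Moreover, the curve $(x,y,h_\vartheta):\R\to\R^3$ is injective for each $\vartheta\in[0,1]$.
\end{lemma}

\begin{proof}
On $\cO$ we have $v'=O(\ell)$ and $(t_1t_2)'=2\cos^2\phi-1+o(1)$. So \eqref{eq:rise} and \eqref{eq:adm} give $h_1'=\eps\ell\big(\frac{a_3}{1-a_3}+o(1)\big)\ge c\eps^3$ on $\cO$. As functions on the reduced space, $h_1'$ and $v'$ are $C^1$-close to the function $z'$ for $\eps=\ell=0$. Hence they are bounded below by $c$ on the flips, and so are their partial derivatives in $\xi$ and $\eta$ in the chart. Since $\xi,\eta>0$ on coils, the two inequalities follow.

The function $\tau'-i(x+iy)'=\tau'-i\tau$ vanishes on $\cO$ when $\eps=\ell=0$, so it is $O(\eps+d)$. Suppose that $(x,y)$ takes the same value at $s_1<s_2$. Then $|\tau(s_2)-\tau(s_1)|\le K\int_{s_1}^{s_2}(\eps+d)$, and hence
\begin{equation*}
h_\vartheta(s_2)-h_\vartheta(s_1)\ge\int_{s_1}^{s_2}\big(c(\eps^3+d)-K\eps^3(\eps+d)\big)\,ds>0 .\qedhere
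\end{equation*}
\end{proof}

\section{The closedness conditions}\label{sec:closed}

Fix a word in the standard generators of the braid group on $k\ge2$ strands whose closure is a knot. Choose $J\in\{3,4\}$ such that
\begin{equation}\label{eq:nondeg}
\mu S_*^2\neq H^2,\qquad\text{where }S_*:=(1-2/J)S .
\end{equation}
Let $\iota_j=+$ if $J$ divides $j$, and $\iota_j=-$ otherwise. The mean displacement of a flip is then $D_*=\frac1J(D_++(J-1)D_-)$. Let $N=kN_0$, where $N_0\to\infty$ through multiples of $2J$.

\subsection{The choice of the coils}
Let $L_0$ be a large constant, which is fixed after \eqref{eq:coarse}. We draw the braid, without its crossing signs, by giving each strand a position in $\R$ at each \textit{level} $i=0,\dots,N_0$. We require the following.
\begin{itemize}
\item At each level, the positions are at mutual distance at least $L_0$. The sets of positions at levels $0$ and $N_0$ agree.
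\item From level $i$ to level $i+1$, either every strand moves by at most $S_*/2$, or one strand jumps to the right past exactly one other strand while all others rest. In the second case we call $i$ a \textit{crossing level} and require $i\equiv2\pmod J$.
\item The crossing levels produce the transpositions of the given word, in order.
\end{itemize}
This can be done in a fixed number of levels, after which all strands rest. Following the closed braid through its $k$ laps, we obtain an $N$-periodic sequence of positions $\chi_j$. We call $j$ short if it belongs to the overtaken strand at a crossing level. Two short indices are never consecutive, and $\iota_{j-1}=\iota_j=-$ for short $j$.

Define the smooth functions
\begin{equation*}
F_1(\eps,\ell):=v(D_*),\qquad F_2(\eps,\ell):=-\eps(D_*)_x/X .
\end{equation*}
By Lemma~\ref{lem:orbit} and \eqref{eq:D},
\begin{equation*}
F_1(0,\ell)=H+\mu S_*\ell+O(\ell^2),\qquad F_2(0,\ell)=\tfrac{p-1}\pi(S_*-H\ell)+O(\ell^2).
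\end{equation*}
Thus $\Lambda:=\frac1{2\pi k}\partial_\ell(F_1F_2)(0,0)$ is nonzero by \eqref{eq:nondeg}. Fix a compact interval $I$ of length $(k+2)/|\Lambda|$ whose elements are nonzero and have the sign of $1-a_3$.

Let $\eps_N\sim2\pi k/(HN)$ be the small solution of $\eps NF_1(\eps,0)=2\pi k$. Put $n_*=\frac{N^2}{2\pi k}(F_1F_2)(\eps_N,0)$. We choose an integer
\begin{equation}\label{eq:n}
n\equiv1\pmod k
\end{equation}
such that $n-n_*$ lies in $\Lambda I$, at distance at least $1$ from its endpoints. With $X_N=\pi\eps_N/(p-1)$ we have $nX_N/N\to S_*$. Define
\begin{equation*}
\Sigma_j=\lfloor jn/N+\chi_j/X_N\rfloor .
\end{equation*}
For each short $j$, we then redefine $\Sigma_{j+1}$ so that $\Sigma_{j+1}-\Sigma_j$ lies within distance $1$ of $\frac7{4\pi\lambda}\log\frac1{\eps_N}$. \textit{The parity of this difference can be prescribed independently at each crossing.} Finally, put $n_j=\Sigma_{j+1}-\Sigma_j$. This sequence is $N$-periodic, and its sum over a period is $n$.

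If $j$ is not short, then $n_jX_N$ is bounded and at least $S_*/2-o(1)$. So for a suitable $K_1$ and large $N$, Proposition~\ref{prop:chain} applies on the whole rectangle
\begin{equation*}
\Omega_N:=\{(\eps,\ell):|\eps-\eps_N|\le N^{-5/2},\ N^2\ell\in I\}.
\end{equation*}

\subsection{Closing the rod}
\begin{proposition}\label{prop:closed}
For large $N$ there is $(\eps,\ell)\in\Omega_N$ such that $\bx$ advances by exactly $k\Pi$ over one period. The corresponding solution of \eqref{eq:rod} is an analytic closed $p$-elastic rod.
\end{proposition}

\begin{proof}
Let $\Delta x$ and $\Delta v$ be the changes of $x$ and $v$ over one period. They are continuous on $\Omega_N$, and $y$ is periodic by \eqref{eq:x}. Proposition~\ref{prop:chain}(i) gives
\begin{equation*}
\Delta x/X=n-NF_2/\eps+O(E/\eps^2),\qquad\Delta v=NF_1+O(E).
\end{equation*}
We need a common zero of
\begin{equation*}
\Phi_1:=\eps\Delta v-2\pi k,\qquad\Phi_2:=\frac{\Delta x}X-\frac{NF_2}{2\pi k\eps}\Phi_1 .
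\end{equation*}
Uniformly on $\Omega_N$,
\begin{align*}
\Phi_1&=\eps NF_1-2\pi k+O(\eps E)=(H+o(1))N(\eps-\eps_N)+O(N^{-2}),\\
\Phi_2&=n-\tfrac{N^2}{2\pi k}F_1F_2+o(1)=n-n_*-\Lambda N^2\ell+o(1).
\end{align*}
So $\Phi_1$ has opposite signs on one pair of opposite sides of $\Omega_N$, and $\Phi_2$ has opposite signs on the other pair. Theorem~\ref{thm:miranda} gives a common zero. Each flip changes the sign of $M_1$ and $N$ is even, so $Q$ is periodic in $SO(3)$ itself.
\end{proof}

We fix these parameters and take $\bu_0=\Sigma_0V$. Then $\bu_j=\Sigma_jV+jD_*+\mathbf r_j$, where $\mathbf r_j$ is $J$-periodic and bounded, with $z$-component $O(\eps)$. Closedness gives $k\Pi\simeq nV+ND_*$. Consequently
\begin{equation}\label{eq:align}
\bu_j\simeq\frac j{N_0}\Pi+\Big(\Sigma_j-\frac{jn}N\Big)V+\mathbf r_j,\qquad|j|\le2N .
\end{equation}
This formula aligns the different laps of the rod.

\section{The knot type}\label{sec:knot}

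The preimage of the centerline in the cover consists of the $k$ \textit{strands} $\bx-l\Pi$, $0\le l<k$. We say that coil $j=i+lN_0$ of the $l$-th strand has level $i$. Put $H_N=2\pi/(\eps N_0)$, so that $H_N\to H$.

By \eqref{eq:align}, $x$ is bounded independently of $N$, and so $h_\vartheta=z+o(1)$. Also by \eqref{eq:align}, we have $|z-iH_N|\le H/4$ on each coil of level $i$. Hence in the \textit{window} $|h_\vartheta-iH_N|\le H_N/2$, each strand consists of its coil of level $i$ and parts of the two adjacent flips. Furthermore, on coil $j$,
\begin{equation}\label{eq:coarse}
|x-\chi_j-X\phi/2\pi|\le K_0,\qquad|\chi_j+n_jX-\chi_{j+1}|\le K_0,
\end{equation}
and on the flip after it, $|x-\chi_{j+1}|\le K_0$. For large $N$, these bounds hold with a constant $K_0\ge S$ which depends only on $p$ and the stiffnesses. We take $L_0=10K_0$.

In each window, different strands then occupy disjoint intervals of $x$, ordered as in our drawing. The only exception is the pair of strands that cross at a crossing level. Consider such a window. Let $\mathbf a$ be the overtaking strand and $\mathbf b$ the overtaken strand, both restricted to the window, and let $n_j$ be the number of turns of the short coil of $\mathbf b$. We parameterize $\mathbf b$ by arclength $s$, with $s=0$ at the midpoint of that coil. By the \textit{projection} of a point we mean its coordinates $(x,y)$.

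\begin{lemma}\label{lem:cross}
For large $N$ the following holds.
\begin{enumerate}
\item[(i)] The closed ray from the projection of $\mathbf b(0)$ in the direction $(0,(-1)^{n_j+1})$ misses the projection of $\mathbf a$.
\item[(ii)] Suppose that a point $\mathbf a_*$ of $\mathbf a$ has the same projection as $\mathbf b(s)$. Then $s\ne0$, and $h_\vartheta(\mathbf b(s))-h_\vartheta(\mathbf a_*)$ has the sign of $s$ for every $\vartheta\in[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only points $\mathbf a_*$ whose $x$-coordinate is also attained on $\mathbf b$ matter. By \eqref{eq:coarse}, they lie on the long coil of $\mathbf a$, at least $c/\eps$ turns away from its ends. There we have $d\le Ke^{-c/\eps}$.

The indices of the two coils differ by $lN_0$ with $0<|l|<k$, and $ln/k\notin\Z$ by \eqref{eq:n}. We apply Proposition~\ref{prop:chain}(i) and \eqref{eq:align}. After a common translation of $x$ and $z$, they give
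\begin{equation}\label{eq:two}
\mathbf b\simeq\bP(\phi,\xi,\eta)\ \text{ on the short coil},\qquad\mathbf a_*\simeq\kappa V+\bar\bx(\phi_*),\qquad\kappa\in\tfrac1k\Z\setminus\Z ,
\end{equation}
where $\phi_*$ is the value of $\phi$ at $\mathbf a_*$. Let $\sigma\in[0,\pi]$ be the distance from $\phi_*$ to $\pi n_j+2\pi\Z$.

\underline{The projections:} Let $|s|\le1$. By Lemma~\ref{lem:chart}(iv), Proposition~\ref{prop:chain}(ii) and \eqref{eq:scales}, the projection of $\mathbf b(s)$ is $(\bar x,\bar y)(\pi n_j+O(s))+o(\eps^2)$. The derivative $d\bar y/d\phi$ equals $\sin\phi$ times a function close to $1$. So $(-1)^{n_j+1}\bar y$ attains its maximum exactly on $\pi n_j+2\pi\Z$. At distance $\sigma$ from this set, it falls short of the maximum by an amount comparable to $\sigma^2$.

Suppose that the projection of $\mathbf a_*$ lies on the closed ray from the projection of $\mathbf b(s)$ in the direction $(0,(-1)^{n_j+1})$. Comparing the $y$-coordinates and the $x$-coordinates, we find
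\begin{equation*}
\sigma^2\le Ks^2+o(\eps^2),\qquad X/k\le X\operatorname{dist}(\kappa,\Z)\le K(\sigma+|s|)+o(\eps^2).
\end{equation*}
Since $X\ge c\eps$, it follows that
\begin{equation}\label{eq:notch}
|s|\ge c\eps,\qquad\sigma\le K|s| .
\end{equation}
This proves (i). It also proves \eqref{eq:notch} in the situation of (ii), the case $|s|>1$ being trivial.

\underline{The heights:} By Lemma~\ref{lem:chart}(i), the function $v(\bP)$ is $2\pi$-periodic in $\phi$ and odd under $\mathcal R$. Hence it vanishes whenever $\phi\in\pi\Z$ and $\xi=\eta$. Recall also that $v'=O(\ell)$ on $\cO$. Thus \eqref{eq:two} and Proposition~\ref{prop:chain}(ii) give
\begin{equation*}
v(\mathbf b(0))=O(E),\qquad|v(\mathbf a_*)|\le K|\ell|\sigma+KE .
\end{equation*}
Along $\mathbf b$ we have $d\ge c\zeta$, so $v'\ge c\zeta$ by Lemma~\ref{lem:height} and \eqref{eq:scales}. Using \eqref{eq:notch} and \eqref{eq:scales}, we conclude that
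\begin{equation*}
\sign(s)\big(v(\mathbf b(s))-v(\mathbf a_*)\big)\ge(c\zeta-K|\ell|)|s|-KE\ge c\eps\zeta .
\end{equation*}
The two points have the same $x$-coordinate. So their difference in $h_\vartheta$ equals their difference in $v$ up to $O(\eps^3)=o(\eps\zeta)$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:alexander}, the given knot is the closure of a braid, and we may assume that it has $k\ge2$ strands. For large $N$, let $(\gamma,R)$ be the closed $p$-elastic rod that Proposition~\ref{prop:closed} provides for this braid.

\textbf{Step 1:} For $\vartheta\in[0,1]$, let $\gamma_\vartheta$ be the closed curve in $\R^3$ with coordinates $(x,y,h_\vartheta)$. It is regular, since $\tau\ne0$. Each of its strands is injective by Lemma~\ref{lem:height}. Different strands are disjoint by \eqref{eq:coarse} and Lemma~\ref{lem:cross}(ii). Thus $\gamma_\vartheta$ is a smooth isotopy of embedded curves.

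The curve $\gamma_0$ is the image of $\gamma$ under the twist $\theta\mapsto\theta+\eps\ell x$ of $\R^3$, which is isotopic to the identity. Hence $\gamma$ is embedded and has the knot type of $\gamma_1$. Since $h_1'>0$, the curve $\gamma_1$ is a closed braid with $k$ strands around the axis.

\textbf{Step 2:} Outside the windows of the crossing levels, the strands of $\gamma_1$ keep their order in $x$. In a crossing window, let $\alpha(u)$ be the projection of the point of $\mathbf a$ with $h_1=u$. Let $\beta(s)$ be the projection of $\mathbf b(s)$, and define $s(u)$ by $h_1(\mathbf b(s(u)))=u$. The other strands are separated from this pair in $x$. So the window contributes a power of the corresponding generator, and the exponent is the number of half turns of $u\mapsto\alpha(u)-\beta(s(u))$. Consider the paths
\begin{equation*}
u\mapsto\alpha(u)-\beta(\varsigma\,s(u)),\qquad0\le\varsigma\le1 .
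\end{equation*}
All of them start in $\{x<0\}$ and end in $\{x>0\}$. None of them passes through the origin. Otherwise Lemma~\ref{lem:cross}(ii) would show that $h_1(\mathbf b(\varsigma s(u)))-h_1(\mathbf b(s(u)))$ is nonzero and has the sign of $s(u)$, which contradicts $h_1'>0$.

We may therefore count half turns at $\varsigma=0$. By Lemma~\ref{lem:cross}(i), that path avoids the ray in the direction $(0,(-1)^{n_j+1})$. It thus makes exactly one half turn, clockwise if $n_j$ is even and counterclockwise if $n_j$ is odd.

\textbf{Step 3:} The parities of the short coils were at our disposal in Section~\ref{sec:closed}. We choose them to match the signs in the braid word. Then $\gamma_1$, and hence $\gamma$, has the given knot type. The total curvature of $\gamma$ is at least $cn$, which tends to infinity with $N$. So we obtain infinitely many similarity classes.
\end{proof}

\begin{remark}
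We leave open the range $\min(B_1,B_2)\le C\le\max(B_1,B_2)$ with $B_1\neq B_2$. There the force-free circles are not hyperbolic, so the construction does not start. For $p=2$ this range contains the integrable Kovalevskaya case $C=B_2=2B_1$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} concerns critical points, and we make no claim of stability. For the quadratic bending energy, all knotted closed elasticae are unstable \cite{LS85}.
\end{remark}

\appendix
\section{Appendix}

\subsection{Round cross sections}
\begin{proof}[Proof of Proposition~\ref{prop:iso}]
Now $A=\diag(1,1,a_3)$. By Lemma~\ref{lem:EL}, $M$ and $R$ are $C^1$ and $M_3$ is constant. Embedded planar curves are unknotted, so we may assume that $\gamma$ is not planar.

Suppose that $M$ vanishes somewhere. Then $M_3\equiv0$ and $RM=|\gamma''|^{p-2}\gamma'\times\gamma''$. Lemma~\ref{lem:EL} then says that $\gamma$ is a closed $p$-elastica with a point of zero curvature. Such a curve is planar by \cite[Theorems 1.2--1.4]{GM} and \cite[Section~1.1]{Gruen}. So $M\ne0$, and the rod is analytic. If $F=0$, then $RM$ is constant and $\langle RM,\gamma'\rangle=M_3$ vanishes by closedness, so $\gamma$ is again planar.

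After a translation we therefore have \eqref{eq:rod} with some $\eps>0$, not necessarily small. Put $u=r^2$, so that $|M|^2=\ell^2+\eps^2u$. The quantity $\frac1q\langle AM,M\rangle^{q/2}+\eps\Gamma_3$ is conserved. Hence $x'=\Gamma_3$ is a strictly decreasing function of $u$, and $u$ is not constant because $\gamma$ is closed and not planar.

Moreover, $(\eps u'/2)^2$ is the Gram determinant of $M,\Gamma,e_3$. Thus $u'^2=\Psi(u)$ and $u''=\Psi'(u)/2$ with $\Psi$ analytic. After a shift of $s$, the function $u$ is even, $2P$-periodic and strictly decreasing on $[0,P]$. Closedness gives $x(-P)=x(0)=x(P)$.

As in \cite[Proof of Theorem~1.3, Step 2]{Gruen}, the monotonicity of $x'$ gives $x<x(0)$ on $(0,P)$ and $x>x(0)$ on $(-P,0)$. So $(r,x)$ traces a simple closed curve. If $\min u>0$, then $\gamma$ lies on an embedded torus of revolution, and it is unknotted or a torus knot. If $\min u=0$, then $\gamma(-P)=\gamma(P)$, so $L=2P$. The height $x$ then has a single local maximum, and $\gamma$ is unknotted.
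\end{proof}

\subsection{Classical results}
\begin{theorem}[Alexander \cite{Alexander}]\label{thm:alexander}
Every tame knot in $\R^3$ is isotopic to a closed braid.
\end{theorem}

\begin{theorem}[Poincar\'e--Miranda \cite{Miranda}]\label{thm:miranda}
Let $\Phi_1,\Phi_2$ be continuous functions on a closed rectangle. Suppose that $\Phi_1$ is positive on one side and negative on the opposite side, and that the same holds for $\Phi_2$ on the other pair of sides. Then $\Phi_1$ and $\Phi_2$ have a common zero.
\end{theorem}

\begin{thebibliography}{99}
\bibitem{Alexander} J.~W. Alexander, \emph{A lemma on systems of knotted curves}, Proc. Nat. Acad. Sci. USA 9 (1923), 93--95.
\bibitem{GRM} H. Gerlach, P. Reiter and H. von der Mosel, \emph{The elastic trefoil is the doubly covered circle}, Arch. Ration. Mech. Anal. 225 (2017), 89--139.
\bibitem{Ghrist} R. Ghrist, \emph{Branched two-manifolds supporting all links}, Topology 36 (1997), 423--448.
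\bibitem{Gruen} F. Gruen, \emph{Existence of closed non-planar $p$-elasticae}, arXiv:2609.02073.
\bibitem{GM} F. Gruen and T. Miura, \emph{Regularity and structure of non-planar $p$-elasticae}, arXiv:2501.07987.
\bibitem{HCT} G.~H.~M. van der Heijden, A.~R. Champneys and J.~M.~T. Thompson, \emph{The spatial complexity of localized buckling in rods with noncircular cross section}, SIAM J. Appl. Math. 59 (1998), 198--221.
\bibitem{IS} T.~A. Ivey and D.~A. Singer, \emph{Knot types, homotopies and stability of closed elastic rods}, Proc. London Math. Soc. 79 (1999), 429--450.
\bibitem{Kozlov} V.~V. Kozlov, \emph{Splitting of the separatrices in the perturbed Euler--Poinsot problem}, Vestnik Moskov. Univ. Ser. I Mat. Meh. (1976), no.~6, 99--104.
\bibitem{LS84} J. Langer and D.~A. Singer, \emph{Knotted elastic curves in $\R^3$}, J. London Math. Soc. 30 (1984), 512--520.
\bibitem{LS85} J. Langer and D.~A. Singer, \emph{Curve straightening and a minimax argument for closed elastic curves}, Topology 24 (1985), 75--88.
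\bibitem{LS96} J. Langer and D.~A. Singer, \emph{Lagrangian aspects of the Kirchhoff elastic rod}, SIAM Rev. 38 (1996), 605--618.
\bibitem{MH} A. Mielke and P. Holmes, \emph{Spatially complex equilibria of buckled rods}, Arch. Rational Mech. Anal. 101 (1988), 319--348.
\bibitem{Miranda} C. Miranda, \emph{Un'osservazione su un teorema di Brouwer}, Boll. Un. Mat. Ital. 3 (1940), 5--7.
\bibitem{Miura} T. Miura, \emph{Milnor's inequality and circular elastic knots}, arXiv:2609.27643.
\bibitem{MY} T. Miura and K. Yoshizawa, \emph{Complete classification of planar $p$-elasticae}, arXiv:2203.08535.
\bibitem{MGN} D.~E. Moulton, P. Grandgeorge and S. Neukirch, \emph{Stable elastic knots with no self-contact}, J. Mech. Phys. Solids 116 (2018), 33--53.
\bibitem{Needham} T. Needham, \emph{Knot types of generalized Kirchhoff rods}, arXiv:1708.09124.
\bibitem{RM} P. Reiter and H. von der Mosel, \emph{Elastic BB knots are multifold circles}, arXiv:2609.22575.
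\bibitem{Shilnikov} L.~P. Shilnikov, \emph{On a Poincar\'e--Birkhoff problem}, Math. USSR Sb. 3 (1967), 353--371.
\bibitem{Ziglin} S.~L. Ziglin, \emph{Splitting of separatrices, branching of solutions and nonexistence of an integral in the dynamics of a solid body}, Trudy Moskov. Mat. Obshch. 41 (1980), 287--303.
\end{thebibliography}

\end{document}
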